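\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\cH{\mathcal H}\newcommand\cO{\mathcal O}\newcommand\cP{\mathcal P}
\newcommand\cG{\mathcal G}\newcommand\cW{\mathcal W}\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}\newcommand\cS{\mathcal S}
\newcommand\bE{\mathbb E}\newcommand\bP{\mathbb P}\newcommand\bR{\mathbb R}
\newcommand\bC{\mathbb C}\newcommand\bT{\mathbb T}\newcommand\bZ{\mathbb Z}
\newcommand\1{\mathbf 1}\newcommand\po{N^{O(1)}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\renewcommand\Re{\operatorname{Re}}\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator\dv{div}\DeclareMathOperator\tr{tr}

\begin{document}
\title{Relaxation to the soliton in polynomial time for the thermalized Discrete Nonlinear Schr\"odinger Equation}
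\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing cubic Schr\"odinger equation on a ring of $n$ sites, coupled to the mass conserving heat bath of Hannani and Olla at inverse temperature $\beta_n\to\infty$. We prove that, from every initial condition, the solution is uniformly close to the continuous soliton at any time $t_n\ge(n\beta_n)^K$, where $K$ is an absolute constant. We determine exactly the temperatures for which this holds in $H^s$, $0\le s\le1$. A power of $\beta_n$ in the waiting time cannot be avoided. For data below the first excited energy level and $\beta_n\gg n\log n$, any time $t_n\gg n$ suffices, and the scale $n$ is optimal.
\end{abstract}

\section{Introduction}

The focusing cubic Schr\"odinger equation on the circle $\bT=\bR/\bZ$,
\begin{equation}\label{NLS}
i\partial_tu=-\partial_x^2u-|u|^2u,
\end{equation}
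preserves the energy and the mass
\[
\cH(u)=\frac12\int|u'|^2-\frac14\int|u|^4,\qquad \mathcal M(u)=\int|u|^2,
\]
as well as a Gibbs measure built from them \cite{LRS,Bo}. At fixed mass the energy is minimized by a standing wave $Q$, the \emph{soliton}. On the circle the excess energy cannot be radiated away, so some dissipation is needed for a solution to approach $Q$.

Motivated by Chatterjee's statistical version of soliton resolution \cite{Ch}, Hannani and Olla \cite{HO} discretized \eqref{NLS} on $n$ sites and coupled the phase at each site to a heat bath at temperature $\beta_n^{-1}$. Their main result, \cite[Theorem 3.2]{HO}, says that if $\beta_n/n\to\infty$, then the solution converges to $Q$ in $H^1$, up to symmetries, when first $t\to\infty$ and then $n\to\infty$. The limit in $t$ comes from qualitative hypoellipticity and gives no bound on the waiting time. In the remark after their theorem they raise the problem of a joint limit along polynomial times $t_n$, and single out $t_n\gg\beta_n$ as the harder case.

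We prove such a joint limit. Theorem \ref{main} gives convergence at all times $t_n\ge(n\beta_n)^K$, with no assumption on the initial data. It also gives the exact range of temperatures. Uniform convergence needs only $\beta_n\to\infty$, while convergence in $H^s$ holds if and only if $\beta_n\gg\sum_{k\le n}k^{2s-2}$. In particular the condition of \cite{HO} is necessary in $H^1$.

The friction damps a smooth perturbation of $Q$ at a rate of order $1/n$, and a linearly unstable state is usually left after a time logarithmic in $\beta_n$. One might therefore expect the waiting time to be $n\log\beta_n$. This is false: by Proposition \ref{slow}, a certain lattice wave survives for a time that grows like a power of $\beta_n$. On the other hand, Theorem \ref{fast} shows that $n$ is the correct time scale below the first excited energy level.

The proof of Theorem \ref{main} has three steps. First, time averages of the law satisfy the integration by parts formula of the Gibbs measure, up to a polynomially small error (Section \ref{sec:dyn} and Appendix \ref{app:hypo}). The difficulties are that the initial entropy is infinite and that the noise degenerates where the field vanishes. Second, any measure satisfying this approximate formula concentrates at $Q$ (Section \ref{sec:conc}). Third, the time average can be removed (Section \ref{sec:fixed}). Section \ref{sec:relax} contains the two results on the time scale, and Appendix \ref{app:sw} the facts we need about standing waves.

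Several of the tools are classical. Bounding the Dirichlet form of a time average by the initial entropy goes back to \cite{GPV}; see \cite{BC} for its use in sampling. Combining a conservative noise with the Hamiltonian flow to identify Gibbs states is the strategy of \cite{FFL}, and our commutators are those of \cite{HO}. Couplings based on Girsanov's theorem are standard for stochastic PDE; see \cite{DO} for Schr\"odinger equations. We also use the Hubbard--Stratonovich transformation and a quantitative form of the zero--two law of \cite{OS}.

We know of no earlier bound on the relaxation time of this dynamics. The rates in \cite{CFL,CFLW} concern additive noise, which does not conserve the mass. The polynomial mixing results of \cite{LE,Ca} concern elliptic reversible diffusions, under quantitative assumptions on the saddle points. Equilibrium concentration near solitons is studied for continuous models in \cite{SS,PSS}.

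\section{Stochastic Dynamics}\label{sec:dyn}

For $u,v:\bZ/n\bZ\to\bC$ put $\ip uv=\frac1n\sum_x\Re(\bar u_xv_x)$ and $\|u\|^2=\ip uu$. The $\ell^p$ norms also carry the weight $1/n$. Let
\[
\nabla u_x=n(u_{x+1}-u_x),\qquad \Delta u_x=n^2(u_{x+1}-2u_x+u_{x-1}),\qquad \|u\|_{h^1}^2=\|u\|^2+\|\nabla u\|^2,
\]
and let $\|\cdot\|_{h^{-1}}$ be the dual norm. We will often use
\begin{equation}\label{GN}
\|u\|_\infty^2\le C\|u\|\,\|u\|_{h^1}.
\end{equation}
Fix $m,\gamma>0$. The state space is $S=\{\psi:\|\psi\|^2=m\}$ and the energy is $\cH_n=\frac12\|\nabla\psi\|^2-\frac14\|\psi\|_{\ell^4}^4$. By \eqref{GN}, $\cH_n$ is bounded below on $S$, and an upper bound on $\cH_n$ gives one on $\|\psi\|_{h^1}$, uniformly in $n$.

Write $\psi_x=\sqrt{\rho_x}\,e^{i\theta_x}$ and $\Theta_x=\partial_{\theta_x}$. The dynamics of \cite{HO} is, in Stratonovich form,
\begin{equation}\label{sde}
d\psi_x=i\Delta\psi_x\,dt+i\psi_x\circ\big(V_x(\psi)\,dt+\sigma\,dw_x\big),\qquad V_x=\rho_x-\gamma\Theta_x\cH_n,\quad \sigma^2=2\gamma/\beta,
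\end{equation}
with independent real Brownian motions $w_x$. Its semigroup $P_t$ has generator $A+\gamma\cS$, where $A$ is the Hamiltonian vector field $i\Delta\psi+i\rho\psi$ and $\cS=\sum_x(\beta^{-1}\Theta_x^2-(\Theta_x\cH_n)\Theta_x)$. It preserves the Gibbs measure $\mu$, which has density $Z^{-1}e^{-\beta\cH_n}$ with respect to the uniform probability on $S$.

\emph{Conventions.} We assume $\beta\ge1$ and put $N=n\beta$. Constants $c,C>0$ do not depend on $n$ or $\beta$. Exponents written $O(1)$ are absolute. Estimates hold for $n$ large in terms of the fixed data, such as $m$ and $\gamma$, so that a constant can be absorbed in a factor $N$. All $C^k$ norms are taken on $S$.

For a vector field $X$ tangent to $S$ define
\[
\delta X=\dv X-\beta X\cH_n .
\]
Then $\int\delta X\,d\mu=0$, $\delta(FX)=XF+F\delta X$, $\delta A=0$ and $\cS F=\beta^{-1}\sum_x\delta((\Theta_xF)\Theta_x)$.

The first lemma allows us to smooth out the initial condition. It holds because all the nonlinear terms in \eqref{sde} act in the direction of the noise.

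\begin{lemma}\label{couple}
For $\psi,\psi'\in S$ and smooth $F$,
\[
|P_tF(\psi)-P_tF(\psi')|\le\po(1+t)^{1/2}\|F\|_{C^1}\|\psi-\psi'\|.
\]
\end{lemma}
\begin{proof}
Let $y=\sigma w$, and let the unitary matrix $U_t$ solve $dU=i\Delta U\,dt+i\,\mathrm{diag}(\circ\,dy)\,U$, $U_0=I$. By Girsanov's theorem there is a measure $\bP_\psi$ under which $y$ has drift $V(U_t\psi)$. Under this measure $U_t\psi$ solves \eqref{sde}. Since $\|U_t\psi-U_t\psi'\|=\|\psi-\psi'\|$, the relative entropy of $\bP_\psi$ with respect to $\bP_{\psi'}$ on $[0,t]$ is
\[
\frac1{2\sigma^2}\,\bE_\psi\int_0^t\sum_x|V_x(U_s\psi)-V_x(U_s\psi')|^2ds\le\po\,t\,\|\psi-\psi'\|^2 .
\]
Write the difference to be estimated as $\bE_\psi[F(U_t\psi)-F(U_t\psi')]+(\bE_\psi-\bE_{\psi'})F(U_t\psi')$, and apply Pinsker's inequality to the second term.
\end{proof}

\begin{lemma}\label{entropy}
Let $\psi_0\in S$, $0<r\le1$, and put
\[
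\Lambda=2n\log(C/r)+\po r,\qquad \cE=\Lambda+\beta\big(\cH_n(\psi_0)-\min\nolimits_S\cH_n\big).
\]
There is a probability $\nu_0$, supported within distance $r$ of $\psi_0$, such that $\nu_t=\nu_0P_t$ and $\pi_T=\frac1T\int_0^T\nu_t\,dt$ satisfy, for $\epsilon>0$ and smooth real $F,F_x$,
\begin{align}
\nu_t\big(\cH_n\ge\cH_n(\psi_0)+\epsilon\big)&\le e^{\Lambda-\beta\epsilon},\label{trap}\\
\Big|\int\sum_x\delta(F_x\Theta_x)\,d\pi_T\Big|^2&\le\frac{\beta\cE}{\gamma T}\int\sum_xF_x^2\,d\pi_T,\label{phase}\\
\Big|\int AF\,d\pi_T-\frac{\nu_T(F)-\nu_0(F)}T\Big|^2&\le\frac{\gamma\cE}{\beta T}\int\sum_x(\Theta_xF)^2\,d\pi_T.\label{ham}
\end{align}
\end{lemma}
\begin{proof}
By a covering argument, a ball of radius $r/2$ in $S$ has uniform probability at least $(cr)^{2n}$. So we can choose $\nu_0$ with a smooth density, bounded by $(C/r)^{2n}$, with respect to the uniform probability. Then $f_t=d\nu_t/d\mu$ satisfies
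\[
\|f_t\|_\infty\le\|f_0\|_\infty\le Ze^{\Lambda+\beta\cH_n(\psi_0)}\le e^{\cE}.
\]
The middle bound gives \eqref{trap}. The density $f_t$ is smooth and solves $\partial_tf=(-A+\gamma\cS)f$. Differentiating $\int f_t\log f_t\,d\mu$, after adding to $f_0$ a small constant that we then send to zero, gives
\[
\frac\gamma\beta\int_0^T\!\!\int\sum_x\frac{(\Theta_xf_t)^2}{f_t}\,d\mu\,dt\le\cE .
\]
Since $\int\delta(F_x\Theta_x)f_t\,d\mu=-\int F_x\Theta_xf_t\,d\mu$, the Cauchy--Schwarz inequality gives \eqref{phase}. For \eqref{ham}, use $\nu_T(F)-\nu_0(F)=T\int(A+\gamma\cS)F\,d\pi_T$ and take $F_x=\Theta_xF$ in \eqref{phase}.
\end{proof}

We call a probability $\nu$ on $S$ \emph{$\eta$-balanced} if $|\int\delta X\,d\nu|\le\eta\|X\|_{C^6}$ for every smooth tangent field $X$. Mixtures of $\eta$-balanced measures are $\eta$-balanced. The following is proved in Appendix \ref{app:hypo}.

\begin{prop}\label{balance}
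For each $a>0$ there is $K_1$, depending only on $a$, such that for $T=N^{K_1}$ and every $\psi_0\in S$ the measure $\frac1T\int_0^TP_t(\psi_0,\cdot)\,dt$ is $N^{-a}$-balanced.
\end{prop}

\section{Large Scale Limit and Main Results}

\subsection{Preliminaries about standing waves}

A \emph{standing wave} is a solution $u\in H^1(\bT;\bC)$ of $-u''+\omega u-|u|^2u=0$ for some $\omega\in\bR$. Its \emph{orbit} is $\{e^{i\alpha}u(\cdot+y):\alpha\in\bR,\,y\in\bT\}$. Let $E_0$ be the infimum of $\cH$ at mass $m$. By \cite[Proposition 3.2]{GLT}, the minimizers form the orbit $\cO$ of one positive standing wave $Q$, and minimizing sequences are relatively compact in $H^1$. In our normalization, $Q$ is constant exactly when $m\le2\pi^2$.

Let $\cP$ be the union of the orbits of the positive standing waves of mass $m$. The first excited level is
\[
E_1=\inf\{\cH(u):\ u\text{ is a standing wave},\ \mathcal M(u)=m,\ u\notin\cO\}.
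\]

\begin{lemma}\label{waves}
\begin{enumerate}
\item[(i)] $\cP$ is a finite union of orbits. If $q\in\cP\setminus\cO$ has frequency $\omega$, there is a smooth $b$ with $\Re\int\bar qb=0$ and $\cH''(q)[b,b]+\omega\int|b|^2<0$.
\item[(ii)] $E_1>E_0$.
\item[(iii)] Let $u\in C(\bR;H^1)$ solve \eqref{NLS}. If the current $\Im(\bar u\,\partial_xu)$ is constant in $x$ at every time, then $u(0)$ is a standing wave.
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{app:sw}.

\subsection{The joint limit}

Let $\tilde\psi$ be the piecewise linear function on $\bT$ with $\tilde\psi(x/n)=\psi_x$. Set
\[
d_s(\psi)=\inf_{u\in\cO}\|\tilde\psi-u\|_{H^s},\qquad d_\infty(\psi)=\inf_{u\in\cO}\|\tilde\psi-u\|_{L^\infty},\qquad \Sigma_n(s)=\sum_{k=1}^nk^{2s-2}.
\]
The distance used in \cite{HO} is $d_1$. Below, $\psi^n(t)$ is the solution of \eqref{sde} with $\beta=\beta_n$, started from $\psi_0^n\in S$.

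\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. Let $m,\gamma>0$ and $\beta_n\to\infty$, let the initial data $\psi_0^n\in S$ be arbitrary, and let $t_n\ge(n\beta_n)^K$. Then:
\begin{enumerate}
\item[(i)] $d_\infty(\psi^n(t_n))\to0$ in probability;
\item[(ii)] for each $s\in[0,1]$, $d_s(\psi^n(t_n))\to0$ in probability if and only if $\beta_n/\Sigma_n(s)\to\infty$.
\end{enumerate}
The same conclusions hold under the Gibbs measure.
\end{theorem}

The condition in (ii) is automatic for $s<\frac12$. It reads $\beta_n\gg\log n$ for $s=\frac12$, and $\beta_n\gg n^{2s-1}$ for $s>\frac12$. The next result shows that $K\ge1/5$, and that no polynomial in $n$ and $\log\beta_n$ can replace $(n\beta_n)^K$.

\begin{prop}\label{slow}
Let $n\to\infty$ along multiples of $4$, and let $\psi_0^n(x)=\sqrt m\,i^x$. If $1\le t_n\ll(\beta_n/n^8)^{1/5}$, then $\bP\big(d_0(\psi^n(t_n))\ge\sqrt m/2\big)\to1$.
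\end{prop}

At low energy we can identify the time scale. Let $j_x=\Im(\bar\psi_x\nabla\psi_x)$ be the discrete current and $\mathfrak p_n=\ip j1$ the momentum.

\begin{theorem}\label{fast}
Assume $\beta_n/(n\log n)\to\infty$ and $\limsup\cH_n(\psi_0^n)<E_1$.
\begin{enumerate}
\item[(i)] If $t_n/n\to\infty$, then $d_1(\psi^n(t_n))\to0$ in probability.
\item[(ii)] If $t_n/n\to0$ and $\mathfrak p_n(\psi_0^n)\not\to0$, then this convergence fails.
\end{enumerate}
\end{theorem}

Data as in (ii) are obtained by sampling $Q+\epsilon e^{2\pi ix}$, for small $\epsilon\ne0$, and normalizing the mass.

\begin{rem}
We do not determine the best exponent $K$, and the proof gives a large one. Nor do we remove the factor $\log n$ from the hypothesis of Theorem \ref{fast}.
\end{rem}

\section{Concentration Estimates}\label{sec:conc}

\begin{prop}\label{static}
There is an absolute constant $a$ such that, if $\beta_n\to\infty$ and the law of $\psi$ is $N^{-a}$-balanced, then $\psi$ satisfies conclusions (i) and (ii) of Theorem \ref{main}.
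\end{prop}

We make the energy quadratic by adding an auxiliary potential. Let $W=\rho+\sqrt{2/\beta}\,\xi$, where $\xi$ is a standard Gaussian vector in $(\bR^n,\ip\cdot\cdot)$, independent of $\psi$. Put $\cL=-\Delta-W$ and $\cH_W=\frac12\ip\psi{\cL\psi}$. The conditional density $p(W|\psi)$ is proportional to $e^{-\beta\|W-\rho\|^2/4}$, and
\[
\cH_n+\tfrac14\|W-\rho\|^2=\cH_W+\tfrac14\|W\|^2 .
\]
Let $X_W$ be tangent fields, measurable in $W$, with $\sup_W\|X_W\|_{C^6}\le\po$. The field $\int X_W\,p(W|\psi)\,dW$ also has $C^6$ norm at most $\po$. Testing the balance condition on it gives
\begin{equation}\label{ibp}
\big|\bE[\dv X_W-\beta X_W\cH_W]\big|\le N^{-2},
\end{equation}
once $a$ is large enough for the finitely many exponents that occur below.

By \eqref{GN}, $\|\rho\|_{h^{-1}}\le C$. Also $\bE\|\xi\|_{h^{-1}}^2=\tr(1-\Delta)^{-1}\le C$. Hence $\|W-\rho\|_{h^{-1}}\to0$ in probability, and for a suitable constant $C_0$ the event $\cW=\{\|W\|_{h^{-1}}\le C_0\}$ has probability tending to one.

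Let $\lambda_0<\lambda_1\le\dots$ be the eigenvalues of $\cL$, with real orthonormal eigenfunctions $\phi_k$ chosen measurably and $\phi_0>0$. Let $G$ be the inverse of $\cL-\lambda_0$ on $(\bC\phi_0)^\perp$, extended by zero. Put $e_k(x)=e^{2\pi ikx/n}$.

\begin{lemma}\label{spec}
On $\cW$ we have $|\lambda_0|+\|\phi_0\|_{h^1}\le C$, $c\le\phi_0\le C$, $\|Gf\|_{h^1}\le C\|f\|_{h^{-1}}$ and $\tr G\le C$. Moreover $\ip{e_k}{Ge_k}\ge ck^{-2}$ for $0<|k|\le n/2$.
\end{lemma}
\begin{proof}
By \eqref{GN}, $|\ip W{|f|^2}|\le C\|f\|_\infty\|f\|_{h^1}\le\frac12\|f\|_{h^1}^2+C\|f\|^2$. This bounds $|\lambda_0|$ and $\|\phi_0\|_{h^1}$. Since $t^2\le2\cosh t-2$,
\[
\|\nabla\log\phi_0\|^2\le\ip{\Delta\phi_0}{1/\phi_0}=-\ip W1-\lambda_0\le C,
\]
so $c\le\phi_0\le C$. For $f=\phi_0u$ we have
\[
\ip f{(\cL-\lambda_0)f}=\frac1n\sum_x\phi_0(x)\phi_0(x+1)|\nabla u_x|^2 .
\]
If $f\perp\bC\phi_0$, then $u$ has weighted mean zero, so $\|u\|_\infty\le\|\nabla u\|$ and the form is at least $c\|f\|_{h^1}^2$. This gives the bound on $Gf$. Summing $\ip{e_k}{Ge_k}\le C(1+k^2)^{-1}$ gives the bound on the trace.

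Finally, positivity gives $|\hat\phi_0(k)|\le\hat\phi_0(0)$, so $|\hat\phi_0(k)|^2\le\frac12$ for $k\neq0$. By Cauchy--Schwarz, $\frac14\le\ip{e_k}{Ge_k}\ip{e_k}{(\cL-\lambda_0)e_k}$, and the last factor is at most $Ck^2$.
\end{proof}

Decompose $\psi=\sum_kc_k\phi_k=u+v$, where $u=c_0\phi_0$.

\begin{lemma}\label{fluct}
We have $\|v\|_\infty\to0$ in probability. For $s\in[0,1]$, $\|\tilde v\|_{H^s}\to0$ in probability if and only if $\beta_n/\Sigma_n(s)\to\infty$.
\end{lemma}
\begin{proof}
Put $I_k=|c_k|^2$ and $g_k=\frac\beta2(\lambda_k-\lambda_0)$. In the coordinates $(I_k,\arg c_k)$ the uniform measure is Lebesgue measure on a simplex times a torus. Choose $\kappa=N^{-O(1)}$ with $2\kappa\max_kg_k\le1$ on $\cW$, and let $\varphi(I)=I/(I+\kappa)$. Distinguishing $I\ge\kappa$ from $I<\kappa$ gives $\varphi'+g_k\varphi\ge g_k/2$.

For $k\ge1$ the field $X_W=\1_\cW\,g_k^{-1}I_k\varphi(I_0)(\partial_{I_k}-\partial_{I_0})$ is smooth, and
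\[
\dv X_W-\beta X_W\cH_W=\1_\cW\,g_k^{-1}\big[\varphi-I_k(\varphi'+g_k\varphi)\big]\le\1_\cW\,(g_k^{-1}-I_k/2).
\]
Applying \eqref{ibp} and summing over $k$, we get $\bE[\1_\cW\|v\|^2]\le C/\beta$.

Let $\chi=\1_\cW\,\chi_0(\|v\|^2)$, where $\chi_0$ is a smooth cutoff equal to $1$ on $[0,m/4]$ and to $0$ on $[m/2,\infty)$. Then $\bP(\chi=1)\to1$. On the support of $\chi$ use the coordinates $(v,\arg c_0)$. In them the uniform measure is Lebesgue measure, and $2\cH_W=\lambda_0m+\ip v{(\cL-\lambda_0)v}$.

Fix $f$ with $\|f\|_{h^{-1}}=1$, let $\partial$ be the derivative in $v$ in the direction $Gf$, and put $Y=\chi\ip fv$. Then $\partial\cH_W=\ip fv$, and $|\partial\chi|\le C$ by Lemma \ref{spec}. Applying \eqref{ibp} to $\chi Y^3\partial$ and to $\chi Y\partial$ gives
\[
\beta\,\bE Y^4\le C\,\bE Y^2+C\,\bE|Y|^3+N^{-2},\qquad
\beta\,\bE Y^2=\bE[\chi^2\ip f{Gf}]+O(\bE|Y|+N^{-2}).
\]
By H\"older's inequality the first relation gives $\bE Y^4\le C\beta^{-2}$. By homogeneity, for every deterministic $f$,
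\begin{equation}\label{mom}
\bE[\chi^4\ip fv^4]\le\frac{C\|f\|_{h^{-1}}^4}{\beta^2},\qquad
\beta\,\bE[\chi^2\ip fv^2]=\bE[\chi^2\ip f{Gf}]+O\Big(\frac{\|f\|_{h^{-1}}^2}{\sqrt\beta}\Big).
\end{equation}
The first bound gives $\bE[\chi^4|\tilde v(0)|^4]\le C\beta^{-2}$ and $\bE[\chi^4|\tilde v(x)-\tilde v(y)|^4]\le C\beta^{-2}|x-y|^2$. Kolmogorov's criterion then yields $\bE[\chi^4\|v\|_\infty^4]\le C\beta^{-2}$.

The $k$-th Fourier coefficient of $\tilde v$ is $\hat v(k\bmod n)\,\big(\frac{\sin(\pi k/n)}{\pi k/n}\big)^2$. Hence, for $0\le s\le1$, $\|\tilde v\|_{H^s}^2$ is comparable to $\sum_{|k|\le n/2}(1+k^2)^s|\hat v(k)|^2$. Take $f=e_k$ and $f=ie_k$ in \eqref{mom}. By Lemma \ref{spec} and Minkowski's inequality, $\Xi=\chi^2\|\tilde v\|_{H^s}^2$ satisfies
\[
c\,\Sigma_n(s)/\beta\le\bE\,\Xi\le(\bE\,\Xi^2)^{1/2}\le C\,\Sigma_n(s)/\beta .
\]
The inequalities of Markov and Paley--Zygmund give the two implications.
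\end{proof}

\begin{proof}[Proof of Proposition \ref{static}]
By Lemma \ref{fluct} it suffices to prove that $d_1(u)\to0$ in probability.

We first show that the $H^1$ distance from $\tilde u$ to $\cP$ tends to zero in probability. Consider any deterministic sequence in $\cW$ along which $\|v\|_\infty\to0$ and $\|W-\rho\|_{h^{-1}}\to0$. Then $u$ is bounded in $h^1$, and $\cL u=\lambda_0u$ gives
\[
\|-\Delta u-\lambda_0u-|u|^2u\|_{h^{-1}}\to0 .
\]
Along a subsequence, $\lambda_0$ and $c_0$ converge, and $\tilde u$ converges uniformly and weakly in $H^1$. The limit $q$ is a standing wave of mass $m$, and $q\in\cP$ because $\phi_0\ge c$. Testing the equation against $u$ gives $\|\nabla u\|\to\|q'\|_{L^2}$, so the convergence is strong.

It remains to exclude $\cP\setminus\cO$. Take $q$ in this set and $b$ as in Lemma \ref{waves}(i), and denote their samples on the lattice by $q_n,b_n$. The rotation field
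\[
Y(\psi)=\ip{q_n}\psi b_n-\ip{b_n}\psi q_n
\]
is tangent to $S$ and divergence free. In the polynomial $Y^2\cH_n$, every Laplacian can be moved onto $q_n$ or $b_n$. So this polynomial is Lipschitz on $\ell^4$-bounded sets, uniformly in $n$. Its value at $q_n$ tends to $m^2(\cH''(q)[b,b]+\omega\int|b|^2)<0$.

Hence there is a cutoff $\zeta=\zeta_0(\|\psi-q_n\|_{\ell^4}^4)$, with $\zeta_0$ independent of $n$ and equal to $1$ near $0$, such that $Y^2\cH_n\le-c$ on the support of $\zeta$. We have $|Y\zeta|\le C$, and
\[
\delta\big(\zeta^2(Y\cH_n)Y\big)=\zeta^2Y^2\cH_n+2\zeta\,Y\zeta\,Y\cH_n-\beta\zeta^2(Y\cH_n)^2\le-c\zeta^2+C/\beta .
\]
The balance condition gives $\bE\zeta^2\to0$. So $\tilde\psi$ avoids a fixed uniform neighborhood of $q$ with probability tending to one. Finitely many such neighborhoods cover the compact set $\cP\setminus\cO$, and the result follows.
\end{proof}

\section{Convergence at Fixed Times}\label{sec:fixed}

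Let $\cG=\{\psi\in S:\Re(\bar\psi_x\psi_{x+1})\ge1/n\text{ for all }x\}$. Take $a$ from Proposition \ref{static} and $T=N^{K_1}$ from Proposition \ref{balance}. Since $Q>0$, these propositions, applied to a worst sequence of initial data, show that for large $n$
\begin{equation}\label{visit}
\inf_{\psi\in S}\frac1T\int_0^TP_t(\psi,\cG)\,dt\ge\frac12 .
\end{equation}
Where $\psi$ does not vanish, \eqref{sde} reads $d\rho=\mathsf F\,dt$, $d\theta=g\,dt+\sigma\,dw$, with
\begin{equation}\label{polar}
\begin{split}
\mathsf F_x&=-2n^2\sum_\pm\sqrt{\rho_x\rho_{x\pm1}}\,\sin(\theta_{x\pm1}-\theta_x),\\
g_x&=n^2\sum_\pm\Big(\sqrt{\rho_{x\pm1}/\rho_x}\,\cos(\theta_{x\pm1}-\theta_x)-1\Big)+\rho_x-\frac\gamma{2n}\mathsf F_x .
\end{split}
\end{equation}
We normalize the total variation distance to be at most $1$.

\begin{lemma}\label{overlap}
There are $\tau,h\in[N^{-O(1)},1]$ such that $\|P_\tau(\psi,\cdot)-P_{\tau+h'}(\psi,\cdot)\|_{TV}\le\frac12$ for all $\psi\in\cG$ and $0\le h'\le h$.
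\end{lemma}
\begin{proof}
We choose $\epsilon,\tau,r,h$, in this order, to be sufficiently small negative powers of $N$. Let $B$ be the ball of radius $\epsilon$ about $\psi$ in the coordinates $(\rho,\theta)$. On $B$ we have $\rho_x\ge N^{-O(1)}$, so $\mathsf F$ and $g$ have two derivatives bounded by $\po$. The matrix $D=\partial_\theta\mathsf F(\psi)$ is a weighted Laplacian with weights $2n^2\Re(\bar\psi_x\psi_{x+1})\ge2n$. Its pseudo-inverse $D^+$ has norm at most $\po$, and $D^+D\vartheta=\vartheta^\circ$, where $\circ$ denotes subtraction of the mean.

Let $(\rho,\theta)$ start from $\psi$. With probability at least $7/8$ it stays up to time $\tau$ in the concentric ball $B'$ of radius $\epsilon/2$. Given $\psi'\in S$ with $\|\psi'-\psi\|\le r$, we steer a second trajectory $(\rho+z,\theta+\vartheta)$, started from $\psi'$, onto the first. Put $s=\tau-t$, $y=D^+z/s$ and $p=\vartheta+3y$, and define $(z,\vartheta)$ by
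\[
\dot z=\mathsf F(\rho+z,\theta+\vartheta)-\mathsf F(\rho,\theta),\qquad s\dot\vartheta=5y-2p-3p^\circ .
\]
Note that $z$ and $y$ have mean zero. While both trajectories are in $B$, we have $\dot z=D\vartheta+e$ with $\|e\|\le\po(\|z\|+\epsilon\|\vartheta\|)$, and so
\[
s\dot y=-2y+p^\circ+D^+e,\qquad s\dot p=-2p-y+3D^+e .
\]
Let $J^2=\|y\|^2+\|p\|^2$. Since $\|D^+e\|\le\po(\tau+\epsilon)J$, we obtain $sJ\dot J\le-J^2$. Therefore $J(t)\le J(0)s/\tau\le\po rs/\tau^2$. So the second trajectory stays in $B$ while the first is in $B'$, and if the first never leaves $B'$ they meet at time $\tau$.

The second trajectory solves \eqref{sde} with $w$ shifted by the adapted drift
\[
\sigma^{-1}\big(\dot\vartheta-g(\rho+z,\theta+\vartheta)+g(\rho,\theta)\big),
\]
whose norm is at most $\po r/\tau^2$. We switch this drift off if the first trajectory leaves $B'$. By Girsanov's theorem and Pinsker's inequality, it changes the law by at most $1/8$ in total variation. Hence $\|P_\tau(\psi,\cdot)-P_\tau(\psi',\cdot)\|_{TV}\le1/4$.

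Finally, at time $h'\le h$ the process started from $\psi$ is within distance $r$ of $\psi$ with probability at least $3/4$. The Markov property concludes the proof.
\end{proof}

\begin{lemma}\label{zerotwo}
For all $\psi_0\in S$, $t\ge2$ and $0\le h'\le h$,
\[
\|P_t(\psi_0,\cdot)-P_{t+h'}(\psi_0,\cdot)\|_{TV}\le C(t^{-1/3}+T/t).
\]
\end{lemma}
\begin{proof}
Let $F:S\to[0,1]$ be continuous, and consider the continuous martingales $M_s=P_{t-s}F(\psi(s))$ and $M'_s=P_{t+h'-s}F(\psi(s))$. If $\|p-q\|_{TV}\le\frac12$, integration against the common part $p\wedge q$ gives
\[
(p(f)-q(f))^2\le4\operatorname{Var}_pf+4\operatorname{Var}_qf .
\]
Apply this to the two kernels of Lemma \ref{overlap} at $\psi(s)$, with $f=P_{t-s-\tau}F$. For $s\le t/2$ we get
\[
\bE\big[\1_\cG(\psi(s))(M'_s-M_s)^2\big]\le4\,\bE[M_{s+\tau}^2-M_s^2]+4\,\bE[M_{s+\tau+h'}'^{\,2}-M_s'^{\,2}].
\]
The integral of the right side over $s\in[0,t/2]$ telescopes and is at most $12$.

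Let $\zeta$ be the first time at which $|M'_s-M_s|\le\epsilon$, capped at $t/2$. Then $\bE\int_0^\zeta\1_\cG(\psi(s))\,ds\le12\epsilon^{-2}$. On the other hand, \eqref{visit} and the Markov property give
\[
\bE\int_0^{\zeta+T}\1_\cG(\psi(s))\,ds\ge\frac T2\sum_{k\ge0}\bP(kT<\zeta)\ge\frac12\,\bE\zeta .
\]
Thus $\bE\zeta\le2T+24\epsilon^{-2}$. By optional stopping,
\[
|M'_0-M_0|\le\epsilon+\bP(\zeta=t/2)\le\epsilon+(4T+48\epsilon^{-2})/t .
\]
Take $\epsilon=t^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu_t$ be the law of $\psi^n(t)$. By Lemma \ref{zerotwo},
\[
\Big\|\mu_{t_n}-\frac1T\int_0^T\mu_{t_n+s}\,ds\Big\|_{TV}\le C(1+T/h)(t_n^{-1/3}+T/t_n).
\]
This tends to zero if $t_n\ge N^K$ and $K$ is a large absolute constant. The averaged measure is a mixture of the measures in Proposition \ref{balance}, so Proposition \ref{static} applies to it. That proposition also applies to $\mu$, which is $0$-balanced.
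\end{proof}

\section{Relaxation Time}\label{sec:relax}

\begin{proof}[Proof of Proposition \ref{slow}]
Write $\psi_x=\sqrt{m(1+\xi_x)}\;i^x\,e^{i(m-2n^2)t+i\vartheta_x}$. Let $|\cdot|_2$ be the Euclidean norm, and let $(Bf)_x=n^2(f_{x-1}-f_{x+1})$. Expanding \eqref{polar} gives
\[
d\xi=(B\xi+R_1)\,dt,\qquad d\vartheta=\Big(B\vartheta+m\xi-\frac{\gamma m}{2n}B\xi+R_2\Big)dt+\sigma\,dw,
\]
where $|R_i|_2\le Cn^2(|\xi|_2+|\vartheta|_2)^2$ as long as $|\xi|_2+|\vartheta|_2\le\frac12$. The matrix $B$ is antisymmetric, and $\vartheta$ is absent from the linear part of the first equation. So there is no exponential instability.

Put $\ell=n\sqrt{t_n/\beta}$, which tends to zero. Up to time $t_n$, and as long as $|\xi|_2+|\vartheta|_2\le\ell$, Duhamel's formula gives
\[
|\xi|_2\le Cn^2t_n\ell^2,\qquad |\vartheta|_2\le\sigma\sup_{t\le t_n}\Big|\int_0^te^{-sB}dw\Big|_2+Cn^3t_n^2\ell^2 .
\]
The stochastic integral is a standard Brownian motion in $\bR^n$, so its contribution is of order $\sqrt{nt_n/\beta}=o(\ell)$ in probability. Also $n^3t_n^2\ell=(n^8t_n^5/\beta)^{1/2}\to0$. Hence, with probability tending to one, the level $\ell$ is not reached before $t_n$.

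On this event $\psi^n(t_n)$ is uniformly close to a unimodular multiple of $\psi_0^n$, so its interpolation tends weakly to zero in $L^2$. Since $\cO$ is compact, $d_0\ge\sqrt m-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
By Theorem \ref{main} we may assume $0<t_n\le N^K$. In Lemma \ref{entropy} take $T=t_n$ and $r=N^{-K'}$, with $K'$ a large absolute constant. By Lemma \ref{couple}, smoothing the initial condition then changes by $o(1)$, up to time $N^K$, the expectation of any fixed smooth function of $\cH_n$ or $\mathfrak p_n$ that is bounded with bounded derivative. The hypothesis on $\beta_n$ gives $\Lambda=o(\beta)$, hence $\cE\le C\beta$. From \eqref{trap} we obtain, for every $\epsilon>0$,
\begin{equation}\label{stay}
\sup_{\psi\in S,\ t\le N^K}P_t\big(\psi,\{\cH_n\ge\cH_n(\psi)+\epsilon\}\big)\to0 .
\end{equation}

Fix $E$ with $\limsup\cH_n(\psi_0^n)<E<E_1$. By \eqref{trap}, $\nu_t(\cH_n>E)\le e^{-c\beta}$, which is smaller than any power of $1/N$. When estimating polynomially bounded quantities we may therefore assume $\cH_n\le E$, and so $\|\psi\|_{h^1}\le C$. In this proof $\bE$ is the expectation under $\pi_T$. Summation by parts gives $\sum_xF_x\Theta_x\cH_n=\ip{\nabla F}j$, so \eqref{phase} becomes
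\begin{equation}\label{cur}
\Big|\bE\Big[\ip{\nabla F}j-\beta^{-1}\sum_x\Theta_xF_x\Big]\Big|\le C\,(n/T)^{1/2}\,(\bE\|F\|^2)^{1/2}.
\end{equation}
Steps 1--3 prove (i), and Step 4 proves (ii).

\emph{Step 1: uniform convergence on average.}
The laws of $\tilde\psi$ under $\pi_T$ are tight in $C(\bT)$. Let $\nu$ be a limit point. It is carried by $\{\mathcal M=m,\ \cH\le E\}$.

Let $\varphi$ be the lattice sample of a smooth real function, and take $F_x=\varphi_x\ip{\nabla\varphi}j$ in \eqref{cur}. Then $\sum_x\Theta_xF_x=\frac1n\sum_x|\nabla\varphi_x|^2\Re(\bar\psi_x\psi_{x+1})$ is bounded, so $\bE\ip{\nabla\varphi}j^2\to0$. The current of $\tilde\psi$ equals $j_x$ on the $x$-th cell, and the current passes weakly to the limit under weak $H^1$ convergence. Hence $\nu$-almost every function has constant current.

Next we show that $\nu$ is invariant under the flow $\Phi_s$ of \eqref{NLS}. Let $\Phi_s^n$ be the flow of $A$. Let $\mathsf g$ be a smooth compactly supported function of finitely many Fourier coefficients of the interpolation. Put $F_s=\zeta(\cH_n)\,\mathsf g\circ\Phi_s^n$, where the cutoff $\zeta$ equals $1$ below $E$ and $0$ above $E+1$. Then $\partial_sF_s=AF_s$.

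On $\{\cH_n\le E+1\}$ the solutions are uniformly bounded, so Gronwall's lemma bounds the $\ell^2$ operator norm of $D\Phi_s^n$ by $e^{C|s|}$. For bounded $s$, the sum $\sum_x(\Theta_xF_s)^2$ is therefore $O(1/n)$ on $\{\cH_n\le E\}$, and at most $\po$ everywhere. By \eqref{ham}, $\bE F_s-\bE F_0\to0$.

Suppose now that the interpolations of some data $\psi^n$ are bounded in $H^1$ and converge uniformly to $u$. The interpolations of $\Phi_s^n\psi^n$ are bounded in $H^1$ and uniformly Lipschitz in $s$ with values in $H^{-1}$. By compactness and the uniqueness of bounded solutions of \eqref{NLS}, they converge uniformly to $\Phi_su$. Thus $\nu(\mathsf g\circ\Phi_s)=\nu(\mathsf g)$, which proves the invariance.

So for $\nu$-almost every $u$ the current of $\Phi_su$ is constant in space for all rational $s$, and by continuity for all $s$. By Lemma \ref{waves}(iii), $u$ is a standing wave. Since $\cH(u)<E_1$, we have $u\in\cO$. Hence $d_\infty(\psi)\to0$ in $\pi_T$-probability.

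\emph{Step 2: high frequencies.}
Write $\psi=u+v$, where $u$ contains the Fourier modes $|k|\le M$. Then $\|v\|_\infty\le CM^{-1/2}$. By $X\approx0$ we mean $\lim_{M\to\infty}\limsup_{n\to\infty}|X|=0$. Since $Q$ is real, Step 1 shows that $\|\Im(\bar\psi\nabla u)\|\to0$ in probability for fixed $M$.

Take $F_x=\Im(\bar\psi_xv_x)$ in \eqref{cur}. We have $\sum_x\Theta_xF_x=O(n)=o(\beta)$ and $\|\nabla F-\Im(\bar\psi\nabla v)\|\le C\|v\|_\infty$. As $j=\Im(\bar\psi\nabla u)+\Im(\bar\psi\nabla v)$, we obtain
\[
\bE\|\Im(\bar\psi\nabla v)\|^2\approx0 .
\]
Now take $F=\frac1n\sum_x\Im(\bar\psi_x^2v_x^2)$ in \eqref{ham}. Both $F$ and $\sum_x(\Theta_xF)^2$ are bounded, so $\bE AF\to0$. The terms of $AF$ in which $A$ acts on $\bar\psi$ are bounded by $C\|A\psi\|_{h^{-1}}\|\bar\psi v^2\|_{h^1}\le C\|v\|_\infty$. In the others $Av=i\Delta v+O(1)$ in $\ell^2$. Summation by parts gives
\[
AF=-\frac2n\sum_x\Re\big[(\bar\psi_x\nabla v_x)^2\big]+O(\|v\|_\infty).
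\]
The identity $|z|^2=\Re(z^2)+2(\Im z)^2$ now yields $\bE\|\bar\psi\nabla v\|^2\approx0$.

By Step 1, $\min|\psi|\ge\frac12\min Q$ with probability tending to one, and $\cH_n\le E_0+\frac12\|\nabla v\|^2+o(1)$ in probability. Hence $\pi_T(\cH_n>E_0+\epsilon)\to0$ for every $\epsilon>0$.

\emph{Step 3: the final time.}
Return to the unsmoothed process. For each $\epsilon>0$ there are times $s_n\le t_n$ at which $\cH_n\le E_0+\epsilon$ with probability tending to one. By \eqref{stay} and the Markov property, $\cH_n(\psi^n(t_n))\le E_0+2\epsilon$ with probability tending to one. It is proved in \cite[Section 4]{HO} that, for $\psi^n\in S$, $\limsup\cH_n(\psi^n)\le E_0$ implies $d_1(\psi^n)\to0$. This gives (i).

\emph{Step 4: the momentum.}
We have $\Theta_x\mathfrak p_n=\Re\big(\bar\psi_x(\psi_{x-1}-\psi_{x+1})\big)$, so $\sum_x(\Theta_x\mathfrak p_n)^2\le C/n$. The linear flow conserves $\mathfrak p_n$, and so
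\[
A\mathfrak p_n=\sum_x\rho_x\Theta_x\mathfrak p_n=-\frac12\sum_x(\rho_{x+1}-\rho_x)|\psi_{x+1}-\psi_x|^2=O(1/n).
\]
By \eqref{ham}, $|\nu_T(\mathfrak p_n)-\nu_0(\mathfrak p_n)|\le C(T/n+\sqrt{T/n})\to0$.

Suppose that $d_1(\psi^n(t_n))\to0$ in probability. The momentum is continuous on $H^1$ and vanishes on $\cO$, so $\mathfrak p_n\to0$ in probability, also under $\nu_T$. It is bounded outside a negligible event, so $\nu_T(\mathfrak p_n)\to0$. This forces $\mathfrak p_n(\psi_0^n)\to0$, and (ii) follows.
\end{proof}

\appendix
\section{Quantitative Hypoellipticity}\label{app:hypo}

We prove Proposition \ref{balance}. Let $T\ge2$, $\pi=\frac1T\int_0^TP_t(\psi_0,\cdot)\,dt$ and $\eta=T^{-1/3}$.

\emph{Step 1: rotations of neighboring sites.}
Use Lemma \ref{entropy} with $r=1/T$, so that $\cE\le\po\log T$, and pass from $\pi_T$ to $\pi$ by Lemma \ref{couple}. This gives
\[
\Big|\int\delta(F\Theta_x)\,d\pi\Big|\le\po\eta\|F\|_{C^2},\qquad \Big|\int\delta(FA)\,d\pi\Big|\le\po\eta\|F\|_{C^3}.
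\]
For any two tangent fields,
\[
\delta(F[X,Y])=\delta\big(\delta(FY)X\big)-\delta\big(\delta(FX)Y\big).
\]
So each bracket with some $\Theta_y$ preserves such an estimate, at the cost of one derivative and a factor $\po$.

Let $R_x$ and $R'_x$ be the fields whose only components, at the sites $(x,x+1)$, are $(i\psi_{x+1},i\psi_x)$ and $(\psi_{x+1},-\psi_x)$ respectively. The on-site terms of $A$ commute with every $\Theta_y$, and its hopping part is $n^2\sum_xR_x$. For $n\ge3$ it follows that $[\Theta_x,[\Theta_{x+1},A]]=\pm n^2R_x$ and $[\Theta_x,R_x]=\pm R'_x$. Hence
\begin{equation}\label{rot}
\Big|\int\delta(FY)\,d\pi\Big|\le\po\eta\|F\|_{C^6},\qquad Y\in\{\Theta_x-\Theta_{x+1},\,R_x,\,R'_x\}.
\end{equation}
These three fields are an orthogonal frame of the three-sphere on which $\rho_x+\rho_{x+1}$ is fixed. Each has squared Euclidean length $\rho_x+\rho_{x+1}$.

\emph{Step 2: arcs.}
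Let $0<\kappa<\min(1,m/2)$. Suppose that the tangent field $X$ has components only in an arc $\{x,\dots,z\}$, and that it vanishes unless $\rho_y\ge\kappa$ for all $x\le y<z$. We claim that
\begin{equation}\label{arc}
\Big|\int\delta X\,d\pi\Big|\le(N/\kappa)^{O(1)}\eta\|X\|_{C^6}.
\end{equation}
Put $J_y=\sum_{x\le y'\le y}\Re(\bar\psi_{y'}X_{y'})$. For $x\le y<z$ define a field $X^y$ on the sites $(y,y+1)$ by
\[
X^y_{y+1}=-J_y\psi_{y+1}/\rho_{y+1}\quad(y+1<z),\qquad X^{z-1}_z=X_z,\qquad X^y_y=X_y-X^{y-1}_y,
\]
where $X^{x-1}=0$. Then $X=\sum_yX^y$, and $X^y$ preserves $\rho_y+\rho_{y+1}$. Expand $X^y$ in the frame of Step 1. All denominators are at least $\kappa$ on the support of $X$, so \eqref{rot} gives \eqref{arc}.

\emph{Step 3: small amplitudes are rare.}
Let $\chi:\bR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $x\ne z$ put
\[
g_{xz}=\chi(2\rho_x/m)\prod_{x<y<z}\chi(\rho_y/\kappa),\qquad \xi=\rho_z+\kappa,\qquad X=g_{xz}\,\rho_z\,\xi^{-3/4}(\partial_{\rho_z}-\partial_{\rho_x}).
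\]
This field is smooth and satisfies the hypotheses of Step 2. It does not move the intermediate amplitudes, so their cutoffs are not differentiated in $\delta X$. On its support, $|(\partial_{\rho_z}-\partial_{\rho_x})\cH_n|\le\po\rho_z^{-1/2}$. The uniform measure is Lebesgue measure in $(\rho,\theta)$, so Young's inequality gives
\[
\delta X\ge g_{xz}\Big(\tfrac14\xi^{-3/4}-\po\xi^{-1/4}\Big)-\po\ge\tfrac18g_{xz}\,\xi^{-3/4}-\po .
\]
By \eqref{arc}, $\int g_{xz}\xi^{-3/4}d\pi\le\po+(N/\kappa)^{O(1)}\eta$.

Suppose $\min_y\rho_y\le2\kappa$. Choose $x$ with $\rho_x\ge m$, and let $z$ be the first site after $x$ with $\rho_z\le2\kappa$. Then $g_{xz}=1$ and $\xi\le3\kappa$. Summing over the pairs $(x,z)$, we get
\begin{equation}\label{nogap}
\pi\big(\min\nolimits_y\rho_y\le2\kappa\big)\le\po\kappa^{3/4}+(N/\kappa)^{O(1)}\eta .
\end{equation}

\emph{Step 4: general fields.}
Put $\Pi=\prod_y\chi(\rho_y/\kappa)$. For any tangent field $X$,
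\[
\delta X=\delta(\Pi X)+(1-\Pi)\,\delta X-X\Pi .
\]
The first term is covered by \eqref{arc}. The other two are supported in the event of \eqref{nogap}, and are bounded by $\po\kappa^{-1/2}\|X\|_{C^1}$. Hence
\[
\Big|\int\delta X\,d\pi\Big|\le\big(\po\kappa^{1/4}+(N/\kappa)^{O(1)}T^{-1/3}\big)\|X\|_{C^6}.
\]
Choose $\kappa$ to be a small enough negative power of $N$, and then $T$ a large enough power of $N$. \qed

\section{Standing Waves}\label{app:sw}

We prove Lemma \ref{waves}.

\emph{(i)} Let $\mathbf K(k)$ and $\mathbf E(k)$ be the complete elliptic integrals, and $k'=\sqrt{1-k^2}$. Integrating the ordinary differential equation, one finds that a positive standing wave is either constant or a translate of
\[
\sqrt2\,\lambda\operatorname{dn}(\lambda x,k),\qquad \lambda=2l\,\mathbf K(k),\quad l\in\{1,2,\dots\},\quad 0<k<1 .
\]
This function has minimal period $1/l$ and mass $8l^2\mathbf K\mathbf E$. We have $(\mathbf K\mathbf E)'=(\mathbf E^2-k'^2\mathbf K^2)/(kk'^2)$. This is positive, by the Cauchy--Schwarz inequality and the identity $\mathbf E=k'^2\int_0^{\pi/2}(1-k^2\sin^2t)^{-3/2}dt$. So $\mathbf K\mathbf E$ increases from $\pi^2/4$ to $\infty$. Thus there is one orbit for each $l$ with $2\pi^2l^2<m$, and none for other $l$. This proves finiteness.

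For $q>0$ and real $b$, the quadratic form in (i) is that of $L_+=-\partial_x^2+\omega-3q^2$. If $q$ is constant and $m>2\pi^2$, take $b=\cos2\pi x$.

If $l\ge2$, let $I$ be a nodal interval of $q'$ and put $b=q'(\1_I-\1_{I+1/l})$. Then $b\perp q$, and the form vanishes at $b$ because $L_+q'=0$. If the form were nonnegative on $q^\perp$, then $L_+b$ would be a multiple of $q$. This multiple would be zero, since $b$ vanishes on an interval. Uniqueness for the differential equation would then give $b=0$, a contradiction. So there is a negative direction in $q^\perp$, and by density a smooth one.

For each $m$, exactly one orbit is left. A minimizer has no negative direction, so this orbit is $\cO$.

\emph{(ii)} Suppose that standing waves $u_k\notin\cO$ of mass $m$ satisfy $\cH(u_k)\to E_0$. Along a subsequence they converge in $H^1$ to a point of $\cO$. For large $k$ we can then write $u_k=re^{i\theta}$ with $r>0$ and $\theta$ periodic. The current $r^2\theta'$ of a standing wave is constant, so $\theta'=0$ and $u_k\in\cP\setminus\cO$. By (i) this set is at positive distance from $\cO$, a contradiction.

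\emph{(iii)} Let $j(t)$ be the value of the current. By the continuity equation, $r=|u|$ does not depend on time.

If $r>0$ everywhere, then $j(t)\int r^{-2}$ is $2\pi$ times the winding number of $u(t)$, so $j$ is constant in time. Hence $u(t)=e^{i\alpha(t)}u(0)$, and \eqref{NLS} shows that $u(0)$ is a standing wave.

If $r(x_0)=0$, then $r(x)^2\le C|x-x_0|$. Since $|j(t)|\le r|\partial_xu|$ and $\partial_xu\in L^2$, we get $j=0$. On each component $I$ of $\{r>0\}$ the phase is then constant in space, and \eqref{NLS} gives $u(t)=e^{i\omega_It}u(0)$ on $I$ for some real $\omega_I$.

Now $u(t)=e^{it(\partial_x^2+r^2)}u(0)$. By the mean ergodic theorem, the time averages of $e^{-i\omega_It}u(t)$ converge to an eigenfunction of $\partial_x^2+r^2$. This eigenfunction equals $u(0)$ on the components with frequency $\omega_I$ and vanishes elsewhere. A nonzero eigenfunction cannot vanish on an interval. So all components have the same frequency, and $u(0)$ is a standing wave. \qed

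\end{document}
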